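\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Dop}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\vsf}{\mathsf{v}}
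\newcommand{\usf}{\mathsf{u}}
\newcommand{\hsf}{\mathsf{h}}
\newcommand{\esf}{\mathsf{e}}
\newcommand{\xsf}{\mathsf{x}}
\newcommand{\ysf}{\mathsf{y}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Quasimap invariants of parabolic Higgs moduli spaces]{Genus 1 quasimap invariants of moduli spaces of parabolic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute genus 1 quasimap invariants of moduli spaces of parabolic Higgs $\mathrm{SL}_r$-bundles. For a curve of genus $g\geq2$, we give a closed formula for every rank, parabolic type and positive degree. Nesterov's rank 2 theorem and his conjecture in higher rank are special cases without marked points.

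For a curve of any genus, including $0$ and $1$, we express the invariants in all degrees outside one ray as a quadratic sum of Euler characteristics of moduli spaces of Higgs bundles. Both results rest on a comparison of virtual counts with Euler characteristics, which we prove using the Hitchin flows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quasimaps}
Fix a smooth projective curve $C$ of genus $g$ and an elliptic curve $E$. In \cite{NHiggs}, Nesterov defined a virtual count of quasimaps from $E$ to the moduli space of Higgs $\mathrm{SL}_r$-bundles of degree $d$ on $C$, with quasimaps identified under translations of $E$. The degree of a quasimap is a pair $(w,a)$ with $w\equiv da \bmod r$. The main theorem of \cite{Nqm} says that for $g\geq2$ and $(r,a)=(2,1)$ the count equals
\begin{equation}\label{old}
(2g-2)\,r^{2g}\,\sigma_{-1}(w)\,t,\qquad \sigma_i(w)=\sum_{l\mid w}l^i,
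\end{equation}
where $t$ is the equivariant parameter. Its proof assumes that Vafa--Witten invariants of $C\times E$ do not depend on the polarisation \cite[Claim 1]{Nqm}. A theorem of this kind has since been proved by Kuhn, Liu and Thimm \cite{KLT}; we do not use it. Nesterov also obtains (\ref{old}) for some degrees in prime rank, and conjectures it whenever $\gcd(r,a)=1$.

We extend his theorem to parabolic Higgs bundles. Let $\CC\to C$ be the orbicurve with stabilisers of orders $o_i$ over finitely many points $x_i$. Higgs bundles on $\CC$ are parabolic Higgs bundles on $C$ whose residues are nilpotent with respect to the flags. Let $\Lambda$ be the numerical Grothendieck group of $\CC$ and $\pt\in\Lambda$ the class of an ordinary point. A class $\gamma$ has a parabolic type $r_{ij}(\gamma)$, $j\in\BZ/o_i$, given by the multiplicities of the characters in its fibre at $x_i$. We use the symmetric form
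\begin{align*}
(\gamma,\gamma')&=-\chi(\gamma,\gamma')-\chi(\gamma',\gamma)\\
&=(2g-2)\rk\gamma\rk\gamma'+\sum_i\Big(\rk\gamma\rk\gamma'-\sum_jr_{ij}(\gamma)r_{ij}(\gamma')\Big).
\end{align*}
Rational parabolic weights define a linear function $\deg\colon\Lambda\to\BQ$, positive on non-zero torsion sheaves, with $\deg\CO=0$ and $\deg\pt=1$. Let $\fx_i$ be the reduced point of $\CC$ over $x_i$. A \emph{root} is the class of $\CO(b\fx_i)/\CO(b'\fx_i)$, where $b>b'$ and $b\not\equiv b'\bmod o_i$.

Let $M(\gamma)$ be the moduli space of semistable Higgs bundles of class $\gamma$ with fixed determinant and trace zero. A quasimap to $M(\gamma)$ is a Higgs sheaf on $\CC\times E$ of class
\[
\vsf=\gamma\otimes(1,0)+\beta\otimes(0,1)\in\Lambda\otimes\BZ^2,
\]
where $\BZ^2$ records rank and degree on $E$. The degree of the quasimap is $\beta$ modulo $\gamma$. Put
\begin{gather*}
(r,d,a,n)=(\rk\gamma,\deg\gamma,\rk\beta,\deg\beta),\qquad w=da-rn,\\
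\hsf=(r,a)=m\hsf_0,\qquad m=\gcd(r,a).
\end{gather*}
We call $\vsf$ \emph{admissible} if it is primitive, $r>0$, $w>0$, all $r_{ij}(\gamma)\geq0$, and no sheaf of class $\vsf$ is strictly $+$-semistable in the sense of Section \ref{sstab}. If $\gamma$ is primitive and the weights are generic, this covers all positive degrees. Without marked points it covers all classes with $w>0$ and $\gcd(r,d,a)=1$. For admissible $\vsf$, the invariant $\QM^\bullet(\vsf)\in\BQ t$ is defined as in \cite{Nqm}; see Definition \ref{defqm}.

\subsection{Curves of genus at least 2}
Let $c_m(k)$ be the sum of the $k$-th powers of the primitive $m$-th roots of unity, so that $c_m(1)=\mu(m)$ is the M\"obius function. We set $\sigma_i=0$ on non-integers.

\begin{thml}\label{thmA}
Let $g\geq2$ and let $\vsf$ be admissible. Below, $\CL$ denotes a line bundle on $\CC$, and $\usf\in\BZ^2$.
\begin{enumerate}
\item[(i)] If $\vsf=[\CL]\otimes\hsf+\pt\otimes\usf$, then
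\[
\QM^\bullet(\vsf)=(2g-2)\,r^{2g}\,\mu(m)\,m^{2g-1}\,\sigma_{-1}(w/m^2)\,t.
\]
\item[(ii)] Suppose $\vsf=(m[\CL]+k\,\pt)\otimes\hsf_0+\alpha\otimes\usf$, where $k\in\BZ$, $\alpha$ is a root with $([\CL],\alpha)=1$, and $\rk\usf>0$. Then
\[
\QM^\bullet(\vsf)=r^{2g}\,c_m(k)\,m^{2g-1}\,\frac{(-1)^{N-1}}{N}\,t,\qquad N=\det(\usf,\hsf).
\]
\item[(iii)] In all other cases $\QM^\bullet(\vsf)=0$.
\end{enumerate}
\end{thml}

Without marked points every class is of type (i). The case $m=1$ then gives \cite[Theorems 1 and 2, Conjecture 1]{Nqm} with no hypothesis on wall-crossing. The case $r=m=2$ agrees with the prediction of \cite{NHiggs}. With marked points, all invariants of $M(\gamma)$ vanish once two of the flags are non-trivial, or one flag has three non-zero graded pieces.

\subsection{Curves of arbitrary genus}
Parts (ii) and (iii) come from a formula which holds in every genus, so it also applies to parabolic Higgs bundles on $\mathbb P^1$. It involves generalised Euler characteristics $\esf(\gamma)\in\BQ$, defined in Section \ref{sgroup}, which do not depend on the weights. If $\rk\gamma>0$ and there are no strictly semistable Higgs bundles, then
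\[
\esf(\gamma)=(\rk\gamma)^{-2g}\,e(M(\gamma)).
\]
For a root $\alpha$ we have $\esf(l\alpha)=l^{-2}$. Proposition \ref{euler} determines all the values that we need.

\begin{thml}\label{thmB}
Let $g\geq0$. Let $\vsf$ be admissible, with $\pt\notin\BQ\gamma+\BQ\beta$. Then
\[
\QM^\bullet(\vsf)=(-1)^{(\gamma,\beta)+1}\,r^{2g}\,t\sum\frac{(\gamma_1,\gamma_2)}{\det(\hsf_1,\hsf_2)}\,\esf(\gamma_1)\,\esf(\gamma_2).
\]
The sum has finitely many non-zero terms. It runs over decompositions $\vsf=\gamma_1\otimes\hsf_1+\gamma_2\otimes\hsf_2$ such that
\begin{itemize}
\item $\hsf_1,\hsf_2\in\BZ^2$ are primitive of positive rank, and $\det(\hsf_1,\hsf_2)>0$;
\item $\rk\gamma_2>0$;
\item $\gamma_1$ is the class of a non-zero torsion sheaf, or $g=0$ and $\rk\gamma_1>0$.
\end{itemize}
\end{thml}

For example, take $\mathbb P^1$ with four marked points, rank 2 and full flags, so that $M(\gamma)$ is a surface. Write $\gamma$ as a sum of classes of two line bundles with complementary types, and let $D=\det(\hsf_1,\hsf_2)$. The corresponding term is $-2t/D$, which is the contribution of degree $D$ covers of a $(-2)$-curve.

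\subsection{Methods}
We first prove that for very general $E$ the invariant is, up to sign, a topological Euler characteristic (Theorem \ref{comparison}). This is not formal, because the moduli spaces are not proper. For other surfaces, Vafa--Witten invariants and Euler characteristics can differ \cite{TT,TT2}; see also \cite{JT}. We use the Hitchin flows to show that there is no contribution from infinity. The removal of the Behrend function follows an idea of Maulik and Thomas for K3 surfaces \cite{MT}.

Euler characteristics can be studied in the motivic Hall algebra. As in \cite{Nqm}, we change the polarisation so that the roles of the two curves are exchanged. We then apply a Fourier--Mukai transform along $E$ and cross further walls until the moduli space is empty. Only quadratic terms survive, because an abelian variety acts. This mechanism is due to Oberdieck and Shen \cite{OS}; see also \cite{OPT}. It gives Theorem \ref{thmB}.

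On the remaining ray there is no such empty chamber. For $g\geq2$, we use Jacobian localisation in the sense of Toda \cite{To} to reduce to sheaves on one nodal curve. We count subschemes on this curve by the topological vertex, as Bryan does for $K3\times E$ \cite{Bry}. The invariants are then read off from the poles of the resulting series at roots of unity.

\subsection{The remaining degrees}
For $g\leq1$ we do not determine the invariants with $\pt\in\BQ\gamma+\BQ\beta$. For a fixed target, these degrees form a single ray. The step which fails is Lemma \ref{supports}(b), since curves of genus $g+1$ dominating both $C$ and $E$ then exist.

\subsection{Notation and conventions}
We work over $\BC$. The torus $\BC^*_t$ scales Higgs fields, $\mathbf t$ is its weight 1 character, and $t=c_1(\mathbf t)$. The sign of $t$ is a convention, and this choice reproduces (\ref{old}). We write $e(Z,f)$ for the Euler characteristic weighted by a constructible function $f$. For Deligne--Mumford stacks, $e$ is the orbifold Euler characteristic.

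\section{Vafa--Witten and quasimap invariants}

\subsection{Preliminaries}
Let $\CS=\CC\times E$ and $X=T^*\CC\times E$. A Higgs sheaf on $\CS$ is a pair $(F,\phi)$ with $\phi\colon F\to F\otimes\omega_\CC$. Equivalently, it is a compactly supported sheaf on the Calabi--Yau orbifold $X$. The even K\"unneth components of its class form an element of $\Lambda\otimes\BZ^2$. The Euler form of $X$ is
\begin{equation}\label{eulerform}
\chi(\gamma_1\otimes\hsf_1,\gamma_2\otimes\hsf_2)=-(\gamma_1,\gamma_2)\det(\hsf_1,\hsf_2).
\end{equation}

\subsection{Stability}\label{sstab}
For $\delta\in\BQ_{>0}$, the parabolic slope with respect to $\CO_C(1)\boxtimes\CO_E(\delta)$ is $(a+\delta d)/r$. We say $\delta$-semistable for Gieseker semistable in the parabolic sense. Slope semistable Higgs sheaves with given $(r,d,a,n)$ form a bounded family. The $\delta$-semistable ones have quasi-projective moduli spaces with proper Hitchin maps \cite{Yo}.

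A torsion-free Higgs sheaf is \emph{$+$-semistable} if no invariant subsheaf has a lexicographically larger value of $(d/r,a/r,n/r)$. It is \emph{$-$-semistable} if the same holds for $(a/r,d/r,n/r)$.

\begin{lemma}\label{walls}
Slope semistable Higgs sheaves have $w\geq0$. For a given class, $\delta$-semistability is locally constant outside a finite set of values of $\delta$. It is $+$-semistability for $\delta\gg1$ and $-$-semistability for $\delta\ll1$.
\end{lemma}

\begin{proof}
Choose a Galois cover $C'\to C$ whose ramification clears the denominators of the weights. By \cite{Bi}, our sheaf gives a slope semistable equivariant Higgs sheaf on $C'\times E$. Its Higgs field takes values in $\omega_{C'}\subset\Omega_{C'\times E}$, so the Bogomolov inequality for Higgs sheaves \cite{Si,La} gives $w\geq0$.

For an extension of two sheaves, put $\Delta_d=d_1/r_1-d_2/r_2$ and $\Delta_a=a_1/r_1-a_2/r_2$. Then
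\[
\frac wr=\frac{w_1}{r_1}+\frac{w_2}{r_2}-\frac{r_1r_2}{r}\Delta_d\Delta_a.
\]
If both are semistable of the same slope, then $\Delta_a=-\delta\Delta_d$ and $|\Delta_d\Delta_a|\leq w$. Both differences have bounded denominators. So either they vanish, or $\delta$ lies in a finite set.

On the subsheaves of a fixed sheaf, $a$ and $d$ are bounded above. Hence its semistability changes only at these values of $\delta$, and the two limits are as stated.
\end{proof}

\subsection{Quasimap invariants}
Let $\vsf$ be admissible. Let $M=M(\vsf)$ be the moduli space of $+$-stable Higgs sheaves of class $\vsf$ with fixed determinant and $\tr\phi=0$, where $c_1$ has no odd K\"unneth component. It has a $\BC^*_t$-equivariant symmetric obstruction theory, by \cite{TT} and its extension to orbifolds \cite{JK}. The obstruction sheaf is $\Omega_M\otimes\mathbf t$. The virtual tangent class is
\begin{equation}\label{tvir}
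V-V^\vee\mathbf t,\qquad V=-R\Hom_\CS(F,F)_0.
\end{equation}

Let $\Phi\subset E\times\Jac(E)$ be the group of pairs $(p,L)$ such that $F\mapsto\tau_p^*F\otimes L$ preserves the determinant. Since $w>0$, the classes $\gamma$ and $\beta$ are linearly independent. Choose $U\in K(\CC)$ with $a\chi(\gamma U)\neq r\chi(\beta U)$. The map
\[
\rho\colon M\to\Pic(E),\qquad F\mapsto\det R\pi_{E*}(F\otimes U),
\]
is equivariant for a surjection $\Phi\to\Jac(E)$ with finite kernel $K$. Let $M_0$ be a fibre of $\rho$. Then $M_0\times\Phi\to M$ is a $K$-torsor, and $[M/\Phi]=[M_0/K]$.

\begin{defn}\label{defqm}
The obstruction theory descends to $[M/\Phi]$, whose virtual class pulls back to $[M]^\vir$. Using virtual localisation, we set
\[
\QM^\bullet(\vsf)=\int_{[M/\Phi]^\vir}1.
\]
\end{defn}

Suppose that all semistable Higgs bundles of class $\gamma$ are stable. A $+$-stable sheaf is then a flat family over $E$ of Higgs sheaves on $\CC$ whose general member is stable. So $[M/\Phi]$ is the space of quasimaps to $M(\gamma)$ up to translation. Without marked points, $\QM^\bullet(\vsf)$ is the invariant $\QM^{a,\bullet}_{d,w}(C)$ of \cite[Section 3.1]{Nqm}.

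The invariant is unchanged under deformations of $E$. Let $\Bbbk\subset\BC$ be the algebraic closure of a finitely generated field of definition of $\CC$. From now on we assume that
\begin{equation}\label{generic}
j(E)\notin\Bbbk.
\end{equation}
In particular $\Hom(\Jac(C),E)=0$, so no sheaf on $\CS$ has an odd K\"unneth component.

\section{Genus 1 invariants as Euler characteristics}

The aim of this section is the following result.

\begin{thm}\label{comparison}
For admissible $\vsf$, and $E$ as in \textup{(\ref{generic})},
\[
\QM^\bullet(\vsf)=(-1)^{(\gamma,\beta)+1}\,e([M/\Phi])\,t.
\]
\end{thm}

\subsection{Chern--Schwartz--MacPherson classes}
An invariant constructible function $f$ on a quasi-projective $\BC^*_t$-scheme has equivariant Chern--Schwartz--MacPherson classes $c_j(f)$ of dimension $j\geq0$, which commute with proper pushforward \cite{Oh1}. Put $c(f;u)=\sum_ju^jc_j(f)$. Let $Z$ be an invariant subvariety, with Nash blow-up $p\colon\tilde Z\to Z$ and Nash tangent bundle $\tilde T$. Its Euler obstruction satisfies
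\begin{equation}\label{nash}
c(\Eu_Z;u)=p_*\big(c_{\mathrm{top}}(\tilde T\otimes\mathbf u)\cap[\tilde Z]\big),
\end{equation}
where $\mathbf u$ is a formal character with $c_1(\mathbf u)=u$. If the fixed locus is proper, integrals are defined by localisation, and
\begin{equation}\label{gb}
\int c(f;0)=e(f).
\end{equation}
Indeed, equivariant resolution reduces this to $f=1$ on a smooth variety, where both sides equal the Euler characteristic of the fixed locus.

Embed $M$ equivariantly in a smooth variety, and write its Behrend function as $\nu_M=\sum_Z(-1)^{\dim Z}n_Z\Eu_Z$. By \cite{Be}, the obstruction cone is the cycle $\sum n_Z[N^\vee_Z]$ of conormal varieties. In our case it lies in the ambient cotangent bundle twisted by $\mathbf t$. The intersection of $[N_Z^\vee]$ with the zero section is $p_*(c_{\mathrm{top}}(\tilde T^\vee\otimes\mathbf t)\cap[\tilde Z])$. Therefore $[M]^\vir=c(\nu_M;-t)$. We pull this back to $M_0\times\Phi$, where the trivial tangent bundle of $\Phi$ contributes a factor $-t$, and obtain
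\begin{equation}\label{slice}
\QM^\bullet(\vsf)=\frac{-t}{|K|}\int_{M_0}c(\nu_M|_{M_0};-t).
\end{equation}

\subsection{Hitchin flows}

\begin{lemma}\label{flows}
The polynomial $\int_{M_0}c(\nu_M|_{M_0};u)$ takes the same value at $u=0$ and at $u=-t$.
\end{lemma}

\begin{proof}
A tangent vector $v$ at $(F,\phi)$ induces a deformation $\ks(v)\in\Ext^1_\CS(F,F)$ of $F$. Fix $0\neq\theta\in H^1(E,\CO_E)$ and define a 1-form on $M$ by
\[
\varpi(v)=\int_\CS\tr(\phi\circ\ks(v))\cup\theta.
\]
It has weight 1. It vanishes on the vector field $\xi$ generating the $\BC^*_t$-action, because $\ks(\xi)=0$.

\emph{Step 1.} Let $\partial$ be the vector field generating the $\Phi$-action. We claim that $\varpi(\partial)=0$ at every closed point. Up to sign and a multiple of $\theta\cdot\mathrm{id}$, the class $\ks(\partial)$ is the contraction of the Atiyah class of $F$ with a vector field $\partial_E$ on $E$. So $\pm\ks(\partial)\cup\theta\in\Ext^2(F,F)$ is the obstruction to extending $F$ over the first-order deformation $\theta\partial_E\in H^1(E,T_E)$.

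By (\ref{generic}), there is a $\Bbbk$-derivation $D$ of $\BC$ with $Dj(E)=1$. Base change along $\BC\to\BC[\varepsilon]/\varepsilon^2$, $c\mapsto c+\varepsilon Dc$, deforms $\CC$ trivially and $E$ non-trivially. It also gives a flat extension of $F$. Hence the obstruction vanishes, which proves the claim.

\emph{Step 2.} Let $(F,\phi)\in M_0$ with $\phi$ not nilpotent. We construct a vector field $v$ on an affine neighbourhood in $M$, with $d\rho(v)=0$ and with $\varpi(v)\neq0$ at this point.

For some $i\geq1$, the section $\tr\phi^{i+1}\in H^0(\omega_\CC^{i+1})$ is non-zero. Choose $\eta\in H^1(\omega_\CC^{-i})$ pairing non-trivially with it. Let $y$ be the tautological section of $\omega_\CC$ on $X$. The class
\[
\eta\,(y^i-r^{-1}\tr\phi^i)\in H^1(X,\CO_X)
\]
depends algebraically on the point of $M$. It defines a first-order deformation of the trivial line bundle, by which we tensor the universal sheaf on $X$. The resulting deformation is trivial locally on $\CS$, so it preserves $\tr\phi$. Its class $\ks=\eta\cup(\phi^i-r^{-1}\tr\phi^i)$ is traceless, so it preserves the determinant. We obtain a vector field $v'$ with
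\[
\varpi(v')=\int_\CS\eta\,\tr\phi^{i+1}\cup\theta\neq0.
\]
Since $d\rho(\partial)$ is a non-zero constant, Step 1 shows that $v=v'-\frac{d\rho(v')}{d\rho(\partial)}\partial$ has the required properties.

\emph{Step 3.} Let $Z$ occur in the expansion of $\nu_M|_{M_0}$ in Euler obstructions. The local analytic flow of $v$ preserves $M_0$ and $\nu_M$. By uniqueness of the expansion it preserves $Z$, so $v$ gives a local section of $\tilde T$.

Let $N\subset M_0$ be the nilpotent cone, which is proper. Over $Z\setminus N$, the field $\xi$ spans a trivial subbundle of $\tilde T$, and $\varpi$ is a surjection $\tilde T/\xi\to\CO\otimes\mathbf t$. By (\ref{nash}), the restriction of $c(\Eu_Z;u)$ to $M_0\setminus N$ is divisible by $u(u+t)$. The excision sequence for equivariant Chow groups gives
\[
c(\Eu_Z;u)=u(u+t)A(u)+\sum_{j\geq0}u^jB_j,
\]
with $B_j$ of dimension $j$ and supported on $N$. Since $N$ is proper, $\int B_j=0$ for $j>0$. Both values of the integral are therefore $\int B_0$.
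\end{proof}

\subsection{The Behrend function}

\begin{lemma}\label{behrend}
At every $\BC^*_t$-fixed point $P\in M$ we have $\nu_M(P)=(-1)^{(\gamma,\beta)}$.
\end{lemma}

\begin{proof}
Embed a neighbourhood of $P$ equivariantly in a smooth variety of dimension $\dim T_PM$, with ideal $\mathcal I$. We apply the construction of \cite[Section 2]{BF} with the twist by $\mathbf t$. It presents $M$ as the zero scheme of a 1-form $\omega$ of weight 1 such that $d\omega\equiv0\bmod\mathcal I$. Put $f=\iota_\xi\omega$. Cartan's formula gives $\omega=df+\iota_\xi d\omega$, so $df\equiv\omega\bmod\mathfrak m_P\mathcal I$. By Nakayama's lemma, $M$ is the critical locus of $f$ near $P$.

Since $f$ has weight 1, the circle action trivialises its Milnor fibration. On the other hand, the monodromy at a critical point has Lefschetz number zero \cite{AC}. So the Milnor fibre has Euler characteristic zero, and $\nu_M(P)=(-1)^{\dim T_PM}$ by \cite{Be}.

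By (\ref{tvir}), $T_PM-(T_PM)^\vee\mathbf t=V-V^\vee\mathbf t$. Evaluating characters at $-1$ and dividing by 2 gives $\dim T_PM\equiv\rk V\bmod2$. Finally, $\rk V=\chi(\beta,\gamma)-\chi(\gamma,\beta)\equiv(\gamma,\beta)\bmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
By (\ref{gb}), (\ref{slice}) and Lemma \ref{flows}, the invariant equals $-t\,e(M_0,\nu_M)/|K|$. Only fixed points contribute to Euler characteristics, so Lemma \ref{behrend} completes the proof.
\end{proof}

\section{Wall-crossing}

\subsection{Hall algebra}
From now on, determinants and traces are not fixed. We work in the motivic Hall algebra of compactly supported sheaves on $X$, with rational coefficients \cite{Jo,Br11,Br12}; see \cite{BCR} for orbifolds. In a product, the left factor is the subsheaf. An element is \emph{regular} if it is a combination of families over varieties, where coefficients may have denominators $\BL$ and $[\mathbb P^k]$. We use two facts from these references.
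\begin{itemize}
\item Regular elements are closed under $*$ and under the bracket $\{f_1,f_2\}=(f_1*f_2-f_2*f_1)/(\BL-1)$.
\item If $1_{\mathrm{ss}}$ is the stack of semistable objects of a given slope or reduced Hilbert polynomial, then $\epsilon=(\BL-1)\log1_{\mathrm{ss}}$ is regular. This is Joyce's no-poles theorem.
\end{itemize}
The component $\epsilon_\vsf$ pushes forward to a constructible function $j$ on the coarse moduli space. It equals 1 on stable sheaves. It vanishes on sheaves with disconnected support, since the logarithm of a product of commuting elements is the sum of their logarithms.

Lift a basis of $\Lambda$ to classes $U_i\in K(\CC)$. The Euler pairing on $\Lambda$ is unimodular, so the classes $R\pi_{E*}(F\otimes U_i^\vee)$ define a lift of $\vsf(F)$ to $\Lambda\otimes K(E)$. Together with $\det R\pi_{C*}F$ and $\det R\pi_{C*}(F\otimes^L\CO_{\CC\times0})$, this gives an additive invariant of $F$ in the group scheme
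\[
\bA=(\Lambda\otimes K(E))\oplus\Pic(C)^2,\qquad K(E)=\BZ\oplus\Pic(E).
\]
A regular element $f$ pushes forward to a constructible function on $\bA$. Let $I(f)\in H_*(\bA,\BQ)$ be its Chern--Schwartz--MacPherson class. For elements of classes $\vsf_1$ and $\vsf_2$, we have
\begin{equation}\label{poisson}
I(f_1*f_2)=I(f_1)I(f_2),\qquad I\{f_1,f_2\}=\chi(\vsf_1,\vsf_2)I(f_1)I(f_2)
\end{equation}
in the Pontryagin ring. Indeed, the extensions of $F_2$ by $F_1$ have class $\BL^{\mathrm{ext}^1(F_2,F_1)-\hom(F_2,F_1)}$ and map to a single point of $\bA$. By Serre duality, the antisymmetrisation of this exponent is $\chi(F_1,F_2)$.

\subsection{Group actions}\label{sgroup}
The group $\bG=E\times\Jac(E)\times\Jac(C)$ acts on sheaves and preserves all our stability conditions. On the component of $\bA$ of class $\vsf$ it acts by translations: $(p,L)$ acts by $\gamma\otimes L-\beta\otimes p$, and $L'\in\Jac(C)$ acts by $(L'^a,L'^r)$.

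Let $\langle\gamma\rangle$ be the pushforward of $[E]$ under $p\mapsto\gamma\otimes p$. For $\hsf=(r,a)\neq0$, let $\langle\hsf\rangle$ be the pushforward of $[\Jac(C)]$ under the map above, and put $\langle\hsf\rangle=1$ if $\hsf=0$. Let $\trk\vsf\in\{1,2\}$ be the rank of $\vsf$ as a tensor.

Suppose that a constructible function $f$ on an abelian variety $A$ is invariant under an abelian subvariety $B$. Its class is then $e(A/B,f)[B]$ plus terms of higher dimension, as one sees by splitting off $B$ after an isogeny. Hence $I(\epsilon_\vsf)$ has no terms of complex dimension less than
\begin{equation}\label{mindim}
\trk\vsf+g\quad\text{if }\hsf\neq0,\qquad\trk\vsf\quad\text{if }\hsf=0.
\end{equation}

\begin{defn}
We write the term of dimension (\ref{mindim}) in $I(\epsilon_\vsf)$ as
\begin{align*}
&J(\vsf)\,\langle\gamma\rangle\langle\beta\rangle\langle\hsf\rangle&&\text{if }\trk\vsf=2,\\
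&\esf(\vsf)\,\langle\eta\rangle\langle\hsf\rangle&&\text{if }\vsf=\eta\otimes\hsf_0\text{ with }\hsf_0\text{ primitive}.
\end{align*}
We set $\esf(\eta)=\esf(\eta\otimes(0,1))$. Here stability is given by the slope $\deg\eta/\rk\eta$, and zero-dimensional sheaves are semistable.
\end{defn}

Thus $J(\vsf)$ is the $j$-weighted Euler characteristic of the quotient of the coarse moduli space by $\bG$. Likewise, for $\rk\eta>0$, the number $\esf(\eta)$ is that of the quotient by $E\times\Jac(C)$. The stabiliser of the determinant in $\bG$ is $\Phi\times\Jac(C)[r]$, and the trace splits off an affine space. So for admissible $\vsf$, Theorem \ref{comparison} becomes
\begin{equation}\label{qmJ}
\QM^\bullet(\vsf)=(-1)^{(\gamma,\beta)+1}\,r^{2g}J^+(\vsf)\,t.
\end{equation}

A \emph{splitting} of $\vsf$ is a decomposition $\vsf=\vsf_1+\vsf_2$ with $\vsf_i=\gamma_i\otimes\hsf_i$, where the $\hsf_i$ are primitive, $\det(\hsf_1,\hsf_2)>0$, and each $\gamma_i$ has positive rank or is the class of a non-zero torsion sheaf. If $g\geq1$, we also require one of the $\gamma_i$ to have rank zero. The \emph{weight} of the splitting is
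\[
\frac{(\gamma_1,\gamma_2)}{\det(\hsf_1,\hsf_2)}\,\esf(\vsf_1)\,\esf(\vsf_2).
\]

\begin{lemma}\label{jump}
Let $\tau'$ and $\tau''$ be the stability conditions on the two sides of a wall.
\begin{enumerate}
\item[(a)] If $\trk\vsf=1$, then $\esf(\vsf)$ is the same for both.
\item[(b)] Let $\trk\vsf=2$ and $\hsf\neq0$. Suppose that every splitting whose summands have equal slopes on the wall has $\vsf_1>\vsf_2$ for $\tau'$ and $\vsf_1<\vsf_2$ for $\tau''$. Then $J^{\tau'}(\vsf)-J^{\tau''}(\vsf)$ is the sum of the weights of these splittings.
\end{enumerate}
\end{lemma}

\begin{proof}
Harder--Narasimhan filtrations express the stack of semistable objects on the wall as an ordered product of elements $\exp(\epsilon_c/(\BL-1))$, in two ways. By boundedness, only finitely many terms contribute to $\vsf$. By the Baker--Campbell--Hausdorff formula, the element
\[
\sum_c\epsilon_c+\frac12\sum_{c>c'}\{\epsilon_c,\epsilon_{c'}\}+\text{iterated brackets}
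\]
is the same for $\tau'$ and $\tau''$. Apply $I$ and take the term of dimension (\ref{mindim}). Dimensions add in the Pontryagin ring. So no bracket contributes in case (a), and only single brackets indexed by splittings contribute in case (b). For a splitting,
\[
\langle\gamma\rangle\langle\beta\rangle=\det(\hsf_1,\hsf_2)^2\langle\gamma_1\rangle\langle\gamma_2\rangle.
\]
Its contribution to the difference is $-\chi(\vsf_1,\vsf_2)\esf(\vsf_1)\esf(\vsf_2)/\det(\hsf_1,\hsf_2)^2$. By (\ref{eulerform}), this is its weight.
\end{proof}

\subsection{Fourier--Mukai transforms}
A sheaf $G$ of dimension at most 1 on $X$ has class
\[
(\kappa,\eta):=\kappa\otimes(1,0)+\eta\otimes(0,1),
\]
where $\kappa$ is the class of a torsion sheaf. We call $(m,\kappa)$, with $m=\rk\eta$, its \emph{curve class}. The sheaf is \emph{vertical} if $m=0$. For $m>0$ and $s\in\mathbb R$, we call $G$ \emph{$s$-semistable} if every subsheaf $G'$ satisfies
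\[
\vartheta_s(G'):=\deg\eta'-s\deg\kappa'-\frac{m'}m(\deg\eta-s\deg\kappa)\leq0.
\]
Only finitely many curve classes occur among the subsheaves. So the walls in $s$ are rational and discrete.

A vertical sheaf is a module over a finite-dimensional algebra in $\mathrm{Coh}(E)$. Its Harder--Narasimhan filtration on $E$ is thus a filtration on $X$. Let $\CV_{>s}$ and $\CV_{\leq s}$ be the categories of vertical sheaves with all slopes on $E$ in the indicated range, where points have slope $\infty$. Let $\CB_s$ consist of the sheaves $G$ of dimension at most 1 with
\[
\Hom(\CV_{>s},G)=0=\Hom(G,\CV_{\leq s}).
\]

Let $\hsf_0=(p,a_0)$ be primitive with $p>0$. A universal bundle for stable bundles of class $\hsf_0$ on $E$ defines an autoequivalence $\Psi^{-1}$ of $D^b(E)$ \cite{Br98}, and hence one of the derived category of $X$. The functor $\Psi$ acts on $\BZ^2$ by an element of $\mathrm{SL}_2(\BZ)$ taking $\hsf_0$ to $(0,1)$. The transform of a point, shifted by $[-1]$, is a stable bundle of some slope $s$. Every rational $s$ arises in this way.

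The functor $\Psi^{-1}$ sends $\CV_{>s}$ to vertical sheaves, and $\CV_{\leq s}$ to vertical sheaves in degree 1. If $\Psi\vsf=(\kappa,\eta)$, then
\begin{equation}\label{fmclass}
\gamma=p(\eta-s\kappa),\qquad w=m\deg\kappa.
\end{equation}

\begin{lemma}\label{fm}
Consider the torsion-free Higgs sheaves whose restriction to a general fibre $x\times E$ is semistable of slope $a_0/p$. The functor $\Psi$ is an exact equivalence from their category to $\CB_s$. It identifies $-$-semistability with $(s+\varepsilon)$-semistability, where $\varepsilon>0$ is small in terms of the curve class.
\end{lemma}

\begin{proof}
For such an $F$, the complex $\Psi F$ lies in degrees $-1$ and $0$. Over a general point of $\CC$ it is a sheaf of finite length, so $H^{-1}(\Psi F)$ is vertical. The map $H^{-1}(\Psi F)[1]\to\Psi F$ corresponds to a map to $F$ from a complex with vertical cohomology in degrees $\leq0$. As $F$ is torsion-free, this map is zero. Hence $\Psi F$ is a sheaf. The two Hom groups vanish by the description of $\Psi^{-1}$ above.

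Conversely, let $G\in\CB_s$. Then $\Psi^{-1}G$ lies in degrees $0$ and $1$, with vertical $H^1$. A surjection from $H^1$ to a simple sheaf would give a non-zero map from $G$ to $\CV_{\leq s}$. So $\Psi^{-1}G$ is a sheaf. If it had torsion, it would contain a semistable vertical sheaf. The transform of the latter lies in $\CV_{>s}$ or in $\CV_{\leq s}[1]$, and neither maps to $G$. This proves the equivalence.

For a sheaf of class $\vsf'$ in this category, (\ref{fmclass}) gives
\[
\frac{\deg\eta'-(s+\varepsilon)\deg\kappa'}{m'}=\frac{d'}{r'}-\varepsilon p^2\Big(\frac{a_0}{p}\frac{d'}{r'}-\frac{n'}{r'}\Big).
\]
For small $\varepsilon$, this orders subobjects lexicographically by $(d'/r',n'/r')$. So $F$ is $-$-semistable if and only if $G=\Psi F$ lies in $\CB_s$ and $\vartheta_{s+\varepsilon}(G')\leq0$ whenever $G'$ and $G/G'$ lie in $\CB_s$.

In the bounded range of curve classes, $\vartheta_{s+\varepsilon}$ is positive on $\CV_{>s}$ and negative on $\CV_{\leq s}$. Thus an $(s+\varepsilon)$-semistable sheaf lies in $\CB_s$. For the same reason, if $G\in\CB_s$ and $G'\subset G$ maximises $\vartheta_{s+\varepsilon}$, then $G'$ and $G/G'$ lie in $\CB_s$. The two notions of semistability therefore agree.
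\end{proof}

The functor $\Psi$ acts on $\bA$ by an automorphism and normalises $\bG$, so it preserves $J$ and $\esf$. By Lemmas \ref{jump}(a) and \ref{fm},
\begin{equation}\label{eindep}
\esf(\eta\otimes\hsf_0)=\esf(\eta)
\end{equation}
in every chamber for $\delta$. The same holds for semistable vertical sheaves, which $\Psi$ turns into zero-dimensional ones.

\subsection{Proof of Theorem \ref{thmB}}
We first decrease $\delta$ through the walls of Lemma \ref{walls}. Consider a splitting in which both $\gamma_i$ and both $\hsf_i$ have positive rank. We have
\[
0<w=\det(\hsf_1,\hsf_2)(\deg\gamma_1\rk\gamma_2-\rk\gamma_1\deg\gamma_2).
\]
So $\vsf_1$ has larger $d/r$ and smaller $a/r$ than $\vsf_2$. Their slopes agree for exactly one $\delta$, and $\vsf_1>\vsf_2$ above it. By Lemma \ref{jump}, $J^+(\vsf)-J^-(\vsf)$ is the sum of the weights of these splittings. They exist only for $g=0$.

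By Lemma \ref{fm}, $J^-(\vsf)=J^{s+\varepsilon}(\kappa,\eta)$, where $(\kappa,\eta)=\Psi\vsf$. We now increase the parameter. At a wall $s'>s$, consider the semistable sheaves with $\vartheta_{s'}=0$. The two neighbouring chambers are given on this category by the slopes $\vartheta_{s'\pm\varepsilon}/(m'+\deg\kappa')$. A splitting of $(\kappa,\eta)$ has the form
\[
\gamma_1\otimes(D,b)+\gamma_2\otimes(0,1),\qquad\rk\gamma_1=0,\quad D>0.
\]
It lies on the wall $s'=b/D$, and its first summand has the larger slope below that wall. By (\ref{fmclass}), the condition $b/D>s$ says that $\hsf_1=\Psi^{-1}(D,b)$ has positive rank. So these walls contribute exactly the terms of Theorem \ref{thmB} with $\rk\gamma_1=0$.

Finally, $\kappa\notin\BZ\pt$ by hypothesis, so $r_{ij}(\kappa)>0$ for some $i,j$. For rational $s''\gg0$ we get $r_{ij}(\eta-s''\kappa)<0$. No vector bundle on $\CC$ has such a type. By (\ref{fmclass}) and Lemma \ref{fm}, there are no $(s''+\varepsilon)$-semistable sheaves of class $(\kappa,\eta)$. Thus $J$ is zero after finitely many walls, and the theorem follows from (\ref{qmJ}) and (\ref{eindep}). \qed

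\medskip
If instead $\kappa\in\BZ\pt$, then $(\gamma_1,\gamma_2)=0$ on every wall in $s$. This gives the following.

\begin{cor}\label{ray}
Let $g\geq1$ and $\pt\in\BQ\gamma+\BQ\beta$. Then $\Psi\vsf=(k\,\pt,\eta)$ with $k=w/m$, and $J^+(\vsf)=J^s(k\,\pt,\eta)$ for every $s$ off the walls.
\end{cor}

\section{Hilbert schemes}

\subsection{Supports}
In this section semistable means $\varepsilon$-semistable, that is, we take $s=0$ in Lemma \ref{fm}. For $x\in C$, possibly a marked point, let $R_x\subset\CS\subset X$ be the union of $\CC\times0$ and the fibre over $x$. Define $I_x$ like $I$, but restrict to sheaves set-theoretically supported on $R_x$ and use the invariant
\[
\psi=(\det R\pi_{C*},\det R\pi_{E*})\in\Pic(C)\times\Pic(E).
\]
Let $\xsf$ and $\ysf$ be the classes of $C$ and $E$ in the Pontryagin ring of $\Jac(C)\times\Jac(E)$. Then $\xsf^{g+1}=\ysf^2=0$ and $\xsf^g/g!=[\Jac(C)]$. For $m>0$, invariance under $\Jac(C)$ allows us to write
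\[
I_x(\epsilon_{(\kappa,\eta)})=\frac{\xsf^g}{g!}\big(J^0_x(\kappa,\eta)+J^1_x(\kappa,\eta)\,\ysf\big).
\]

\begin{lemma}\label{supports}
Let $m=\rk\eta>0$.
\begin{enumerate}
\item[(a)] For every $g$, we have $J_x^0(0,\eta)=m^{2g}\esf(\eta)$.
\item[(b)] If $g\geq2$ and $k>0$, then $m^{2g}k^2J(k\,\pt,\eta)=e\big(C,\,x\mapsto J^1_x(k\,\pt,\eta)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\BC^*_t$-action reduces all Euler characteristics to sheaves supported on $\CS$. In (a), the function $j$ vanishes unless the support is a single curve $\CC\times p$. We use the translations of $E$ to put $p=0$. The group $\Jac(C)$ acts on $\det R\pi_{C*}$ with weight $m$, which gives the factor $m^{2g}$.

For (b), fix the support cycle, and let $\tilde D_i$ be the normalisations of the components of its image in $C\times E$. Let $D$ be a thickening of this image whose preimage supports all pure sheaves with the given cycle. The group $\Pic^0(D)$ acts by tensor product on the corresponding locus of the coarse moduli space, and preserves $j$.

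If $L$ fixes a polystable sheaf, then taking determinants along each component shows that $L|_{\tilde D_i}$ is torsion of bounded order. So each orbit is a commutative algebraic group with an abelian quotient of dimension $\sum g(\tilde D_i)$. On an orbit, $\psi$ is a homomorphism up to translation. If $\sum g(\tilde D_i)>g+1$, its fibres are cosets of a non-affine group and have Euler characteristic zero. Stratifying so that geometric quotients exist, we see that such cycles do not contribute.

Suppose that $\tilde D_i$ dominates both $C$ and $E$. It is not \'etale over $C$, for then it would be defined over $\Bbbk$, and so would the quotient $E$ of its Jacobian. By Riemann--Hurwitz, $g(\tilde D_i)\geq2g>g+1$. Hence the only contributing supports consist of one curve $\CC\times p$ and one fibre. We again put $p=0$. The group $\Jac(C)\times\Jac(E)$ acts on $\psi$ with weights $(m,k)$, which gives the factor $m^{2g}k^2$.
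\end{proof}

\subsection{The vertex}
We record the class $(\kappa,\eta)$ by a monomial $Q^\kappa z^\eta$, and put $T=z^{[\CO]}$ and $q=z^{\pt}$. In all our series, the coefficient of $T^mQ^\kappa$ is a Laurent series, completed with respect to $\deg$.

Let $\fx$ be the point of $\CC$ over $x$, of order $o\geq1$. Put $\fq_b=z^{[\CO(b\fx)]-[\CO]}$, so that $\fq_{b+o}=q\fq_b$. For a partition $\nu$, let
\[
\mathsf M_\nu=\{i-1-\nu_i\mid i\geq1\}.
\]
Let $\mathsf A_\nu$ be the multiset of classes $[\CO(b\fx)]-[\CO(b'\fx)]$ with $b\in\mathsf M_\nu$, $b'\notin\mathsf M_\nu$ and $b>b'$. Write $s_\lambda(q^\bullet)=s_\lambda(1,q,q^2,\dots)$ for the principal specialisation of a Schur function. We define
\begin{gather*}
W^x_{\lambda\nu}=\frac{s_\lambda(\fq_b\mid b\in\mathsf M_\nu)}{s_\lambda(q^\bullet)},\qquad
a_\lambda=T^{|\lambda|}s_\lambda(q^\bullet)^{2-2g}\prod_{x_i\neq x}W^{x_i}_{\lambda\emptyset},\\
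f_\lambda=\sum_{\square\in\lambda}\frac{h^2q^h}{(1-q^h)^2},\qquad
b_\nu=\sum_{\alpha\in\mathsf A_\nu}\frac{\chi(\alpha)^2z^\alpha}{(1-z^\alpha)^2},
\end{gather*}
where $h$ is the hook length of $\square$. Let $\CH$ be the Hall algebra element given by the Hilbert scheme of $X$. Let $Z^\circ$ be the part of $I_x(\CH)$ coming from zero-dimensional substacks away from the fibre over $x$.

\begin{prop}\label{vertex}
We have
\[
I_x(\CH)=Z^\circ\sum_{\lambda,\nu}a_\lambda\,e^{\xsf f_\lambda}\,Q^{\kappa(\nu)}\,W^x_{\lambda\nu}\,(1+\ysf b_\nu),
\]
where $\kappa(\nu)$ is the class of the monomial substack of $T^*\CC$ of shape $\nu$ at $\fx$.
\end{prop}

\begin{proof}
By localisation, we may assume that the maximal Cohen--Macaulay subcurve is $\BC^*_t$-invariant. Its structure sheaf is then $\bigoplus_i\CO_{D_i}\otimes\omega_\CC^{1-i}$ for nested divisors
\[
D_i=\lambda_i(\CC\times0)+\nu_i(\fx\times E).
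\]
Its class has $\kappa=\kappa(\nu)$ and $\eta=\sum_i\lambda_i[\omega_\CC^{1-i}(-\nu_i\fx)]$.

It remains to count finite length quotients of its ideal sheaf. These are independent at distinct points. At each point the ideal is monomial, so the local torus reduces the Euler characteristic to a count of coloured plane partitions. At the node their generating series is
\begin{equation}\label{orv}
\prod_{\alpha\in\mathsf A_\nu}(1-z^\alpha)^{-1}\cdot\frac{s_\lambda(\fq_b\mid b\in\mathsf M_\nu)}{\prod_i\fq_{i-1-\nu_i}^{\lambda_i}}.
\end{equation}
This is the two-leg orbifold vertex \cite{ORV,BCY}, normalised to begin with 1. To fix conventions, slice parallel to $E$, so that boxes in slice $b$ have weight $\fq_b/\fq_{b-1}$. The slices interlace and run from $\lambda$ to $\emptyset$. They decrease from $b$ to $b+1$ exactly when $b\in\mathsf M_\nu$. Commuting the transfer matrices gives (\ref{orv}). At other points of $R_x$ the same formula holds with one leg empty.

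By \cite{Oh2}, the classes of the symmetric powers of $C$ in the Pontryagin ring have generating series
\[
(1-q)^{2g-2}\exp\big(\xsf q/(1-q)^2\big),
\]
and similarly for $E$. Multiplication by $h$ on a Jacobian acts on $H_2$ by $h^2$. So the first factor of (\ref{orv}), taken at all points of the fibre, gives $1+\ysf b_\nu$. At the remaining points it gives $Z^\circ$.

At an ordinary point of $\CC\times0$, the second factor is $\prod_\square(1-q^h)^{-1}$. Taken at all points of $C$, it gives $\prod_\square(1-q^h)^{2g-2}e^{\xsf f_\lambda}$. We correct this at $x$ and at the marked points, and multiply by $z^\eta$. Since $s_\lambda(q^\bullet)=q^{\sum(i-1)\lambda_i}\prod_\square(1-q^h)^{-1}$, the result is $a_\lambda e^{\xsf f_\lambda}W^x_{\lambda\nu}$.
\end{proof}

\subsection{From Hilbert schemes to sheaves}
For a regular element $\epsilon=\sum\epsilon_\vsf$, define an operator on series by
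\begin{equation}\label{operator}
\Dop_\epsilon(f)=\sum_\vsf\big(\chi(\vsf)-\chi(\vsf',\vsf)\big)I_x(\epsilon_\vsf)f,\qquad f\text{ of class }\vsf',
\end{equation}
where $\chi(\vsf)=\chi(\eta)$ is the holomorphic Euler characteristic. Let $\BL^\chi$ be the automorphism of the Hall algebra which multiplies class $\vsf$ by $\BL^{\chi(\vsf)}$. If $1_\epsilon=\exp(\epsilon/(\BL-1))$ and $f$ is regular, then
\begin{equation}\label{conjugate}
I_x\big(\BL^\chi(1_\epsilon)^{-1}*f*1_\epsilon\big)=e^{-\Dop_\epsilon}I_x(f).
\end{equation}
Indeed, the element on the left is obtained by exponentiating the operator $f\mapsto(f*\epsilon-\BL^\chi(\epsilon)*f)/(\BL-1)$. This operator preserves regular elements, and induces $-\Dop_\epsilon$ by (\ref{poisson}).

Bound the curve class and choose $N\gg0$. Let $\CB^{\geq N}\subset\CB_0$ be generated by the semistable sheaves with $\deg\eta\geq Nm$. Let $\Dop_\CV$ and $\Dop_\CB$ be the operators for which $1_\epsilon$ is the stack of objects of $\CV_{>0}$ and of $\CB^{\geq N}$, respectively. The next argument is modelled on \cite{Br11}.

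\begin{lemma}\label{polynomial}
In each curve class, $P=e^{-\Dop_\CB}e^{-\Dop_\CV}I_x(\CH)$ is a Laurent polynomial.
\end{lemma}

\begin{proof}
Every sheaf on $R_x$ has a unique filtration with factors in $\CV_{>0}$, $\CB_0$ and $\CV_{\leq0}$, in this order. By Lemma \ref{fm}, the middle factor has a Harder--Narasimhan filtration. So $\CV_{>0}$ and $\CB^{\geq N}$ generate the torsion part of a torsion pair $(\CT,\CF)$, and $\deg\eta$ is bounded above on $\CF$.

Sheaves in $\CV_{>0}$ and $\CB_0$ have $R^1\pi_{C*}=0$. Up to twists by $\CO_C(1)$, the semistable ones in $\CB_0$ form a bounded family. Hence $H^1$ vanishes on $\CT$ for $N\gg0$.

Let $\CT'$ consist of the sheaves all of whose quotients satisfy $\deg\eta\geq-N'(m+\deg\kappa)$. For $N'\gg0$ it contains $\CT$ and all the quotients of $\CO_X$ under consideration. Put $\CF'=\CF\cap\CT'$, which is a bounded family. Write $1^\CO$ for the stack of sheaves with a section. Taking the image of the section gives $1^\CO_{\CT'}=\CH*1_{\CT'}$. The torsion pair gives
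\[
1_{\CT'}=1_\CT*1_{\CF'},\qquad1^\CO_{\CT'}=\BL^\chi(1_\CT)*1^\CO_{\CF'}.
\]
Therefore
\[
\BL^\chi(1_\CT)^{-1}*\CH*1_\CT=1^\CO_{\CF'}*1_{\CF'}^{-1}.
\]
The right side involves finitely many classes. Now write $1_\CT=1_{\CV_{>0}}*1_{\CB^{\geq N}}$ and apply (\ref{conjugate}) twice.
\end{proof}

\begin{prop}\label{euler}
Let $g\geq0$.
\begin{enumerate}
\item[(a)] Let $\rk\eta=0$ and $\eta\notin\BZ\pt$. Then $\esf(\eta)=l^{-2}$ if $\eta$ is $l$ times a root for some $l\geq1$, and $\esf(\eta)=0$ otherwise.
\item[(b)] In each rank $m>0$, the series $m^{2g}\sum_{\deg\eta\geq0}\chi(\eta)\esf(\eta)z^\eta$ differs by a Laurent polynomial from the coefficient of $\xsf^g/g!$ in
\[
\log\sum_\lambda T^{|\lambda|}s_\lambda(q^\bullet)^{2-2g}e^{\xsf f_\lambda}\prod_iW^{x_i}_{\lambda\emptyset}.
\]
\end{enumerate}
\end{prop}

Since $\esf(\eta+m\,\pt)=\esf(\eta)$, part (b) determines $\esf$ in positive rank. At $\xsf=0$, its series is a specialisation of the one used by Hausel, Letellier and Rodriguez-Villegas for character varieties \cite{HLR}.

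\begin{proof}
The Euler form vanishes on classes with $\kappa=0$, so on these the operators (\ref{operator}) are multiplications.

For (a), only sheaves supported at a single orbifold point contribute. For them $\CH=\BL^\chi(1)*1^{-1}$, where $1$ is the stack of all such sheaves. So (\ref{orv}) and (\ref{conjugate}) give
\[
\sum\chi(\eta)\esf(\eta)z^\eta=-\sum_{\alpha\in\mathsf A_\emptyset}\log(1-z^\alpha)
\]
in classes outside $\BZ\pt$. A root $\alpha$ at this point occurs $\chi(\alpha)$ times in $\mathsf A_\emptyset$. This proves (a) when $\chi(\eta)\neq0$, and we can always achieve this by tensoring with a line bundle.

Part (b) is the coefficient of $Q^0\ysf^0$ in Proposition \ref{vertex} and Lemma \ref{polynomial}, combined with Lemma \ref{supports}(a).
\end{proof}

\subsection{Poles at roots of unity}

\begin{prop}\label{poles}
Let $g\geq2$, $k>0$ and $x\in C$. If $\eta=m[\CL]+k_0\,\pt$ for a line bundle $\CL$ and $m>0$, then
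\[
J^0_x(0,\eta)=m^{4g-3}c_m(k_0),\qquad J^1_x(k\,\pt,\eta)=m^{4g+1}c_m(k_0)\,\frac km\,\sigma_1\Big(\frac km\Big).
\]
For all other $\eta$ of positive rank, both numbers vanish.
\end{prop}

\begin{proof}
Let $\zeta$ be a root of unity of order $\ell$, and write $q=\zeta e^u$. We call a series \emph{finite} if its coefficients in $T$ and $Q$ are rational functions with no pole along $q=\zeta$. We compute the coefficient of $u^{-2}$ in $\tilde Z=e^{-\Dop_\CV}I_x(\CH)$ in two ways.

We use cores and quotients of partitions \cite[I.1, Example 8]{Mac}. Let $\bar\lambda$ and $\wt\lambda$ be the $\ell$-core and the $\ell$-weight of $\lambda$. For the partition $\nu$, we use the same notation with $o\ell$ in place of $\ell$. Given $\bar\nu$, the partition $\nu$ is determined by its quotient $(\nu^{(c)})_{c\in\BZ/o\ell}$, which is arbitrary. Moreover,
\[
\wt\nu=\sum_c|\nu^{(c)}|,\qquad\kappa(\nu)=\kappa(\bar\nu)+\ell\wt\nu\cdot\pt.
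\]
Fix $\bar\nu$ and give $\nu$ the weight $Q^{\kappa(\nu)}$. The partition function is proportional to $\prod_i(1-Q^{i\ell\pt})^{-o\ell}$. So $\wt\nu$ has a mean $\overline{\wt}$ independent of $\bar\nu$, and its variance is
\begin{equation}\label{variance}
o\ell\,\Sigma,\qquad\Sigma=\sum_{i\geq1}i\sigma_1(i)Q^{i\ell\pt}.
\end{equation}

\emph{Step 1: sheaves.} The operator $\Dop_\CB$ is divisible by $\xsf^g$. Hence $\tilde Z=(1+\Dop_\CB)P$, and Baker--Campbell--Hausdorff brackets do not contribute to $\Dop_\CB$. The numbers $J^i_x(\kappa,\eta)$ are periodic under $\eta\mapsto\eta+m\,\pt$, and in each curve class they are supported on finitely many orbits. The term $\chi(\vsf',\vsf)$ of (\ref{operator}) is constant along such an orbit, so it produces only simple poles. By Lemma \ref{polynomial},
\begin{equation}\label{first}
[u^{-2}]\tilde Z=\frac{\xsf^g}{g!}\,\hat J\cdot\tilde Z|_{\xsf=0,\,u=0},\qquad
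\hat J=[u^{-2}]\sum\chi(\eta)(J^0_x+J^1_x\ysf)Q^\kappa z^\eta,
\end{equation}
where the sum is over $\deg\eta\geq Nm$. The coefficients of $\hat J$ are the Fourier coefficients of $\zeta^{-k_0}$ in the periodic functions $k_0\mapsto J^i_x(\kappa,\eta+k_0\pt)$.

\emph{Step 2: vertical sheaves.} The part of $\Dop_\CV$ coming from points away from the fibre cancels $Z^\circ$. Sheaves on the fibre are permuted by $E\times\Jac(E)$, so their contribution is divisible by $\ysf$, and brackets again drop out. The semistable ones have classes $\alpha\otimes\hsf_1$ with $\hsf_1$ primitive. There are three kinds.
\begin{itemize}
\item Classes with $\hsf_1=(0,1)$ multiply the coefficient of $Q^\kappa$ by a series depending only on $\kappa$ modulo $\pt$.
\item The other classes with $\alpha\in\BZ\pt$ act by multiplication by a fixed series.
\item The remaining classes give $\ysf\CR$, where $\CR$ is a first-order differential operator which commutes with $q$. Each of its terms shifts $\kappa$ by a class outside $\BZ\pt$.
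\end{itemize}
Finitely many $\alpha$ contribute to a given shift in $\CR$. By (\ref{eindep}), the sum over the degree of $\hsf_1$ is a rational function of $z^\alpha$. As $\alpha\notin\BZ\pt$, the coefficients of $\CR$ are finite.

The class $\kappa(\nu)$ modulo $\pt$ is equivalent to the $o$-core of $\nu$. So Proposition \ref{vertex} gives
\begin{equation}\label{ztilde}
\tilde Z=(1-\ysf\CR)\sum_\lambda a_\lambda e^{\xsf f_\lambda}\BE[W^x_{\lambda\nu}],\qquad
\BE[\Pi]=\sum_\nu Q^{\kappa(\nu)}(1+\ysf b'_\nu)\Pi(\nu),
\end{equation}
where $b'_\nu-b_\nu$ depends only on the $o$-core of $\nu$.

The multiset $\mathsf A_\nu$ is obtained from that of the $o$-core by adding a class $h\,\pt$ for each hook of length $oh$, and adding or removing finitely many roots. The function $h^2q^h/(1-q^h)^2$ is $u^{-2}+O(1)$ if $\ell\mid h$, and is finite otherwise. So up to a finite series, $b'_\nu-\wt\nu/u^2$ depends only on the $o$-core. On the other hand, $\tilde Z=P$ at $T=0$, so $\sum_\nu Q^{\kappa(\nu)}b'_\nu$ is finite. Restricting this sum to one $o$-core, we find
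\begin{equation}\label{bprime}
b'_\nu=\frac{\wt\nu-\overline{\wt}}{u^2}+\text{a finite series}.
\end{equation}

\emph{Step 3: the sum over $\nu$.} Consider the Laurent polynomials
\[
\pi_i(\nu)=(1-q^i)\sum_{b\in\mathsf M_\nu}\fq_b^i.
\]
The set $\mathsf M_\nu$ is obtained from $\mathsf M_{\bar\nu}$ by $|\nu^{(c)}|$ moves $b\mapsto b-o\ell$ in each residue class $c$. Hence
\begin{equation}\label{powers}
\pi_i(\nu)=\pi_i(\bar\nu)-(1-q^i)\Big(i\ell u\sum_{c=0}^{o\ell-1}\fq_c^i|\nu^{(c)}|+O(u^2)\Big).
\end{equation}
Let $\Pi$ be a polynomial in the $\pi_i$ with finite coefficients. Average it over the partitions with given $\bar\nu$ and $\wt\nu$. By symmetry, each $|\nu^{(c)}|$ averages to $\wt\nu/o\ell$. Also $(1-q^i)\sum_c\fq_c^i$ vanishes at $q=\zeta$. So the average is $\Pi(\bar\nu)+O(u^2)$. By (\ref{bprime}), the contribution of each core $\bar\nu$ to $\BE[\Pi]$ is therefore finite.

Put $p_x=\sum_{b=0}^{o-1}\fq_b^\ell$. Then $\pi_\ell(\bar\nu)=p_x+O(u)$. By (\ref{powers}), the difference $\pi_\ell(\nu)-\pi_\ell(\bar\nu)$ is $O(u^2)$, with average $\ell^3u^2p_x\wt\nu/o+O(u^3)$. Now (\ref{variance}) and (\ref{bprime}) give
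\begin{equation}\label{key}
\BE[\pi_\ell\Pi]=p_x(1+\ell^4\Sigma\,\ysf)\,\BE[\Pi]+O(u).
\end{equation}

\emph{Step 4: the sum over $\lambda$.} By the hook formula, $s_\lambda(q^\bullet)$ has a pole of order exactly $\wt\lambda$ at $\zeta$. By the Murnaghan--Nakayama rule, each monomial of $s_\lambda$ in the power sums $p_i$ has at most $\wt\lambda$ factors with $\ell\mid i$. So $W^x_{\lambda\nu}$ is a polynomial in the $\pi_i(\nu)$ with finite coefficients.

If $\wt\lambda=1$, the same rule gives $s_\lambda=\pm\ell^{-1}p_\ell s_{\bar\lambda}+\cdots$. Here neither $s_{\bar\lambda}$ nor the omitted terms involve any $p_i$ with $\ell\mid i$. Thus
\begin{equation}\label{weightone}
W^x_{\lambda\nu}=\pi_\ell W^x_{\bar\lambda\nu}+O(u),\qquad\frac{s_{\bar\lambda}(q^\bullet)}{s_\lambda(q^\bullet)}=\pm\ell^2u+O(u^2),
\end{equation}
where the first formula is an identity of polynomials in the $\pi_i$.

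We have $f_\lambda=\wt\lambda/u^2+O(1)$ and $\xsf^{g+1}=0$. So the term of $\lambda$ in (\ref{ztilde}) is finite if $\wt\lambda=0$. Otherwise it has order at least $(2g-2)\wt\lambda-2g$ in $u$. As $g\geq2$, only partitions of weight 1 produce a pole. At $\xsf=0$ and $u=0$, only the cores survive. Write $Z_0$ for their sum, so that
\[
\tilde Z|_{\xsf=0,\,u=0}=(1-\ysf\CR)Z_0.
\]
There are exactly $\ell$ partitions of weight 1 with a given core. We apply (\ref{key}), and apply (\ref{weightone}) at $x$ and at each marked point. This gives
\[
[u^{-2}]\tilde Z=\frac{\xsf^g}{g!}(1-\ysf\CR)\big(\Theta\,(1+\ell^4\Sigma\,\ysf)Z_0\big),\qquad\Theta=\ell^{4g-3}\,T^\ell\prod_ip_{x_i}.
\]

\emph{Step 5: comparison.} The series $Z_0$ is invertible, so (\ref{first}) yields
\[
\hat J=\Theta\,(1+\ell^4\Sigma\,\ysf)-\ysf[\CR,\Theta].
\]
The commutator is multiplication by a series involving only $Q^\kappa$ with $\kappa\notin\BZ\pt$, so it does not affect the numbers we want. Finally, $\Theta=\ell^{4g-3}\sum z^{\ell[\CL]}$, where $\CL=\CO(\sum b_i\fx_i)$ with $0\leq b_i<o_i$. These represent all classes of line bundles modulo $\pt$. Thus $\zeta$ contributes only in rank $m=\ell$. Summing over the roots of unity of this order proves the proposition.
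\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Suppose first that $\pt\in\BQ\gamma+\BQ\beta$. Then $\vsf=\eta\otimes\hsf_0+\pt\otimes\usf$ for some $\eta$ and $\usf$, so $(\gamma,\beta)$ is even. We apply Corollary \ref{ray}, Lemma \ref{supports}(b) and Proposition \ref{poles}. They show that $J^+(\vsf)=0$ unless $\Psi\vsf=(k\,\pt,m[\CL]+k_0\pt)$, which is case (i). In that case
\[
J^+(\vsf)=(2-2g)\,m^{2g-1}c_m(k_0)\,\sigma_{-1}(k/m),\qquad k=w/m.
\]
If $m\mid k$, then primitivity gives $\gcd(m,k_0)=1$, so $c_m(k_0)=\mu(m)$. Formula (i) now follows from (\ref{qmJ}).

Otherwise Theorem \ref{thmB} applies. By Lemma \ref{supports}(a) and Propositions \ref{euler}(a) and \ref{poles}, a non-zero term has
\[
\gamma_1=l\alpha,\qquad\gamma_2=m[\CL]+k\,\pt,\qquad\hsf_2=\hsf_0,
\]
where $\alpha$ is a root, $\esf(\gamma_1)=l^{-2}$ and $\esf(\gamma_2)=m^{2g-3}c_m(k)$. Put $\usf=l\hsf_1$.

The type of $\alpha$ has two non-zero entries, $r_{ij}(\alpha)=1$ and $r_{ij'}(\alpha)=-1$. So $([\CL],\alpha)=r_{ij'}(\CL)-r_{ij}(\CL)$. If this is $-1$, then $r_{ij'}(\gamma)=-\rk\usf<0$, which is excluded. If it is $0$, the term vanishes. If it is $1$, we are in case (ii).

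In that case $r_{ij}(\vsf)=\usf$ and $r_{ij'}(\vsf)=\hsf-\usf$, and all other entries of the type of $\vsf$ are $0$ or $\hsf$. Thus $\usf$ is the only entry with $\det(\usf,\hsf)>0$, and the sum has a single term. Since $N=lm\det(\hsf_1,\hsf_2)$, this term is
\[
\frac{lm}{\det(\hsf_1,\hsf_2)}\cdot\frac{m^{2g-3}c_m(k)}{l^2}=\frac{m^{2g-1}c_m(k)}{N}.
\]
The form on $\Lambda$ is even, so $(\gamma,\beta)\equiv\det(\hsf_1,\hsf_2)(\gamma_1,\gamma_2)=N\bmod2$. This proves (ii) and (iii). \qed

\begin{thebibliography}{BCR22}

\bibitem[A'C73]{AC}
N.~A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. \textbf{35} (1973), 113--118.

\bibitem[BCR22]{BCR}
S.~Beentjes, J.~Calabrese, and J.~Rennemo, \emph{A proof of the Donaldson--Thomas crepant resolution conjecture}, Invent. Math. \textbf{229} (2022), 451--562.

\bibitem[BCY12]{BCY}
J.~Bryan, C.~Cadman, and B.~Young, \emph{The orbifold topological vertex}, Adv. Math. \textbf{229} (2012), 531--595.

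\bibitem[Beh09]{Be}
K.~Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. \textbf{170} (2009), 1307--1338.

\bibitem[BF08]{BF}
K.~Behrend and B.~Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory \textbf{2} (2008), 313--345.

\bibitem[Bis97]{Bi}
I.~Biswas, \emph{Parabolic bundles as orbifold bundles}, Duke Math. J. \textbf{88} (1997), 305--325.

\bibitem[Bri98]{Br98}
T.~Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. \textbf{498} (1998), 115--133.

\bibitem[Bri11]{Br11}
T.~Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. \textbf{24} (2011), 969--998.

\bibitem[Bri12]{Br12}
T.~Bridgeland, \emph{An introduction to motivic Hall algebras}, Adv. Math. \textbf{229} (2012), 102--138.

\bibitem[Bry15]{Bry}
J.~Bryan, \emph{The Donaldson--Thomas theory of $K3\times E$ via the topological vertex}, arXiv:1504.02920.

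\bibitem[HLR11]{HLR}
T.~Hausel, E.~Letellier, and F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. \textbf{160} (2011), 323--400.

\bibitem[JK21]{JK}
Y.~Jiang and P.~Kundu, \emph{The Tanaka--Thomas's Vafa--Witten invariants via surface Deligne--Mumford stacks}, Pure Appl. Math. Q. \textbf{17} (2021).

\bibitem[Joy07]{Jo}
D.~Joyce, \emph{Configurations in abelian categories. III. Stability conditions and identities}, Adv. Math. \textbf{215} (2007), 153--219.

\bibitem[JT17]{JT}
Y.~Jiang and R.~P. Thomas, \emph{Virtual signed Euler characteristics}, J. Algebraic Geom. \textbf{26} (2017), 379--397.

\bibitem[KLT25]{KLT}
N.~Kuhn, H.~Liu, and F.~Thimm, \emph{Wall-crossing for invariants of equivariant 3CY categories}, arXiv:2512.23012.

\bibitem[Lan15]{La}
A.~Langer, \emph{Bogomolov's inequality for Higgs sheaves in positive characteristic}, Invent. Math. \textbf{199} (2015), 889--920.

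\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MT18]{MT}
D.~Maulik and R.~P. Thomas, \emph{Sheaf counting on local K3 surfaces}, arXiv:1806.02657.

\bibitem[Nes23a]{NHiggs}
D.~Nesterov, \emph{Enumerative mirror symmetry for moduli spaces of Higgs bundles and S-duality}, arXiv:2302.08379.

\bibitem[Nes23b]{Nqm}
D.~Nesterov, \emph{On quasimap invariants of moduli spaces of Higgs bundles}, arXiv:2306.15624.

\bibitem[Ohm06]{Oh1}
T.~Ohmoto, \emph{Equivariant Chern classes of singular algebraic varieties with group actions}, Math. Proc. Cambridge Philos. Soc. \textbf{140} (2006), 115--134.

\bibitem[Ohm08]{Oh2}
T.~Ohmoto, \emph{Generating functions of orbifold Chern classes I: symmetric products}, Math. Proc. Cambridge Philos. Soc. \textbf{144} (2008), 423--438.

\bibitem[OPT18]{OPT}
G.~Oberdieck, D.~Piyaratne, and Y.~Toda, \emph{Donaldson--Thomas invariants of abelian threefolds and Bridgeland stability conditions}, arXiv:1808.02735.

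\bibitem[ORV06]{ORV}
A.~Okounkov, N.~Reshetikhin, and C.~Vafa, \emph{Quantum Calabi--Yau and classical crystals}, The unity of mathematics, Progr. Math., vol.~244, Birkh\"auser, 2006, pp.~597--618.

\bibitem[OS16]{OS}
G.~Oberdieck and J.~Shen, \emph{Reduced Donaldson--Thomas invariants and the ring of dual numbers}, arXiv:1612.03102.

\bibitem[Sim88]{Si}
C.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem[Tod11]{To}
Y.~Toda, \emph{Multiple cover formula of generalized DT invariants II: Jacobian localizations}, arXiv:1108.4993.

\bibitem[TT17]{TT2}
Y.~Tanaka and R.~P. Thomas, \emph{Vafa--Witten invariants for projective surfaces II: semistable case}, arXiv:1702.08488.

\bibitem[TT20]{TT}
Y.~Tanaka and R.~P. Thomas, \emph{Vafa--Witten invariants for projective surfaces I: stable case}, J. Algebraic Geom. \textbf{29} (2020), 603--668.

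\bibitem[Yok93]{Yo}
K.~Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. \textbf{33} (1993), 451--504.

\end{thebibliography}

\end{document}
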